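\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GF}{\ensuremath{\mathrm{GF}}}
\newcommand{\muGF}{\ensuremath{\mu\mathrm{GF}}}
\newcommand{\LL}{\ensuremath{\mu\mathrm{GF{+}CG}}}
\newcommand{\GC}{\ensuremath{\mathrm{GC}^2}}
\newcommand{\muGC}{\ensuremath{\mu\mathrm{GC}^2}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\TwoExpTime}{\textsc{2ExpTime}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Finite Satisfiability of Guarded Fixpoint Logic with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

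\begin{abstract}
We show that finite satisfiability is decidable for guarded fixpoint logic extended by counting quantifiers over binary relations that occur only as guards. The problem is \TwoExpTime-complete, and \ExpTime-complete for bounded width. In particular, finite satisfiability is \ExpTime-complete for the $\mu$-calculus with converse and graded modalities and for the guarded two-variable fragment with counting and fixpoints. Despite this low complexity, the smallest finite models can be of non-elementary size. The main tool is an algorithm for nonnegative solutions of homogeneous linear equations indexed by tuples of ordered data.
\end{abstract}

\section{Introduction}

The guarded fragment \GF{} \cite{ABN98} stays decidable under many extensions, mostly because they keep some form of the tree model property. Tree models are usually infinite, whereas databases and most other intended structures are finite. A recurring question is therefore whether the decidability of guarded logics survives the restriction to finite models.

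For \GF{} it does, by the finite model property \cite{Gra99,BGO14}. Kiero\'nski and Rudolph \cite{KR21} extended this property to the triguarded fragment TGF; see \cite{Fiu26} for a recent probabilistic proof. They also treated transitive guards, which allow one to write infinity axioms. For the constant-free logics GF+TG and TGF+TG they showed that finite satisfiability is \TwoExpTime-complete and that models of doubly exponential size suffice.

There are two other standard sources of infinity axioms in guarded logics. One is \emph{fixpoints}, which express well-foundedness. Boja\'nczyk \cite{Boj02} proved that finite satisfiability of the $\mu$-calculus with converse is decidable, and B\'ar\'any and Boja\'nczyk \cite{BB12} lifted this to guarded fixpoint logic \muGF{} \cite{GW99}. The other is \emph{counting}, which brings in the pigeonhole principle. Finite satisfiability is \ExpTime-complete for the description logic $\mathcal{ALCQI}$ \cite{LST05} and for the guarded two-variable fragment with counting, \GC{} \cite{PH07}.

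Over arbitrary models the two features are known to be compatible. The $\mu$-calculus with converse and graded modalities, also called the \emph{full graded $\mu$-calculus} or $\mu\mathcal{ALCQI}$, is \ExpTime-complete \cite{CGL99,BLMV08}. It lies at the border of decidability, since adding nominals makes it undecidable \cite{BP04}. To the best of our knowledge, decidability of its finite satisfiability problem has remained open, even when counting is restricted to functionality. The two existing methods do not combine directly. The method for fixpoints folds a tree into a finite graph, which changes the degrees of elements. The method for counting fixes the degrees by linear equations and then joins elements arbitrarily, which can close forbidden cycles.

We solve this problem, for a logic of arbitrary arity. Counting cannot be added to \GF{} freely, as functionality already leads to undecidability \cite{Gra99}. As in GF+TG, and as in Kazakov's work on functional guards \cite{Kaz06}, we allow the counted relations only in guards. This gives \emph{guarded fixpoint logic with counting guards}, \LL. Our results are the following.
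\begin{itemize}
\item Finite satisfiability of \LL{} is \TwoExpTime-complete. It is \ExpTime-complete for every fixed width $w\ge2$. Numbers are written in binary (Theorem~\ref{t:main}).
\item Finite satisfiability is \ExpTime-complete for the full graded $\mu$-calculus and for \GC{} with fixpoints (Corollary~\ref{c:modal}).
\item Already for the full graded $\mu$-calculus, the size of minimal finite models has no elementary bound. For fixed width it is bounded by a tower of exponentials of polynomial height, and such a tower is needed (Theorem~\ref{t:size}).
\end{itemize}

By the last item, no argument through small models can give an elementary algorithm. We replace fixpoints by order constraints on rational values attached to tuples, and then count the elements carrying each combination of values. This gives infinitely many linear equations, but only finitely many up to order isomorphism. Our central result (Theorem~\ref{t:systems}) is an algorithm that determines which unknowns can be positive in a nonnegative solution with finite support.

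For equations indexed by \emph{single} ordered values, nonnegative rational solvability was shown to be in polynomial time by Hofman and Lasota \cite{HL18}. Tuples of \emph{unordered} values are covered by orbit-finite linear programming \cite{GHL23}. We need ordered tuples of any length. Our criterion consists of one linear program and two sweeps. It has the shape of the reachability criterion for continuous Petri nets \cite{FH15}, but it is recursive in the length of the tuples, and its completeness rests on Ramsey's theorem.

\section{Logics}\label{s:logics}

Signatures contain relation symbols and no constants. Equality is allowed. Some binary symbols are designated as \emph{counting symbols}; all other relation symbols are \emph{ordinary}. Structures are denoted $\str A,\str B$ and their domains $A,B$. We put $[n]=\{1,\dots,n\}$, $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$.

\para{Guarded fixpoint logic with counting guards.}
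A \emph{counting guard} $\kappa(x,y)$ is a formula built with $\wedge$ and $\vee$ from atoms $C(x,y)$ and $C(y,x)$, where $C$ ranges over counting symbols and $x,y$ are distinct variables. Formulas of \LL{} are generated by the following rules.
\begin{enumerate}
\item Ordinary atoms, equalities and their negations are formulas, called \emph{literals}. So are atoms $X(\bar x)$, where $X$ is a fixpoint variable.
\item Formulas are closed under $\wedge$ and $\vee$.
\item If $\gamma$ is an ordinary atom or an equality containing the nonempty tuple $\bar y$ and all free variables of $\psi$, then $\exists\bar y(\gamma\wedge\psi)$ and $\forall\bar y(\gamma\Rightarrow\psi)$ are formulas.
\item If the free variables of $\psi$ are among $x,y$ and $m\ge1$, then $\exists^{\ge m}y(\kappa(x,y)\wedge\psi)$ and $\forall^{<m}y(\kappa(x,y)\Rightarrow\psi)$ are formulas. The latter says that the implication fails for fewer than $m$ elements $y$.
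\item If the free first-order variables of $\psi_j$ are among $\bar x_j$ for $j\in[l]$, then
\[
[\mathbf{lfp}_i\,(X_j\bar x_j.\psi_j)_{j\in[l]}](\bar z)
\qquad\text{and}\qquad
[\mathbf{gfp}_i\,(X_j\bar x_j.\psi_j)_{j\in[l]}](\bar z)
\]
are formulas. They say that $\bar z$ belongs to the $i$-th component of the least, respectively greatest, simultaneous fixpoint. We call $\psi_j$ the \emph{body} of $X_j$.
\end{enumerate}
Negation of formulas without free fixpoint variables is definable by duality. The \emph{width} of a formula is the least $w\ge2$ that bounds all arities and the number of free variables of every subformula. Omitting rule~4 gives \muGF. The standard translation embeds the full graded $\mu$-calculus into \LL{} of width~2, with the accessibility relations as counting symbols.

\para{Normal form.}
Our normal form has no fixpoints, but it uses \emph{attributes}. An attribute $r$ of arity $k$ is interpreted in $\str A$ as a function $A^k\to\Q$. Attributes and ordinary symbols may now have arity~0. Isomorphisms must preserve the values of attributes. A \emph{condition} is a Boolean combination of literals and comparisons $r(\bar x)<r'(\bar y)$. A sentence is in \emph{normal form} if it is a conjunction of sentences of the shapes
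\begin{align}
&\forall\bar x\,\big(\gamma(\bar x)\Rightarrow\theta(\bar x)\big),\label{e:U}\\
&\forall\bar x\,\big(\gamma(\bar x)\Rightarrow\exists\bar y\,(\gamma'(\bar x,\bar y)\wedge\theta(\bar x,\bar y))\big),\label{e:W}\\
&\forall x\,\big(\gamma(x)\Rightarrow\exists^{\bowtie m}y\,(\kappa(x,y)\wedge\theta(x,y))\big).\label{e:C}
\end{align}
Here $\theta$ is a condition, $\bowtie$ is $\ge$ or $<$, and $\gamma,\gamma'$ are ordinary atoms or equalities containing all the displayed variables. The tuple $\bar x$ may be empty, and then $\gamma$ may also be $\top$.

\begin{lemma}\label{l:nf}
From an \LL{} sentence $\varphi$ of width $w$ one can compute in polynomial time a normal form sentence that is finitely satisfiable over the same domains as $\varphi$. Its arities, and the number of variables in each conjunct, are at most $w$.
\end{lemma}

\begin{proof}
We use the model checking game for fixpoint logic (see \cite{Gra07}) and a form of progress measures \cite{Jur00}. Assume that every fixpoint variable is bound once. A position is a subformula with an assignment to its free variables. At each position Verifier chooses a \emph{legal} set of positions, and Falsifier moves to one of its members. A player who cannot move loses. The legal sets are as follows.
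\begin{itemize}
\item At a true literal the empty set is legal, and at a false literal no set is.
\item At a conjunction Verifier must offer both conjuncts, and at a disjunction one disjunct.
\item At $\exists$, $\forall$, $\exists^{\ge m}$ and $\forall^{<m}$ she offers the quantified subformula for, respectively, one, all, at least $m$, and all but fewer than $m$ of the assignments satisfying the guard.
\item At a fixpoint formula or an atom $X(\bar z)$ she offers the relevant body, evaluated at the argument tuple.
\end{itemize}
Atoms $X(\bar z)$ have positive priorities $\Omega$. These are equal within a system, odd for $\mathbf{lfp}$, even for $\mathbf{gfp}$, and larger for outer systems than for inner ones. Other subformulas have priority~0. Verifier wins an infinite play if the largest priority seen infinitely often is even. She wins from $\varphi$ iff $\varphi$ is true, and one positional strategy wins from all her winning positions \cite{EJ91}.

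For each subformula $\psi$ with free variables $\bar x$, introduce an ordinary symbol $W_\psi$ and, for each odd priority $i$, an attribute $r_{\psi,i}$, all of arity $|\bar x|$. Call a move from $\psi(\bar x)$ to $\chi(\bar z)$ \emph{allowed} if the condition
\[
W_\chi(\bar z)\wedge\bigwedge_{i\text{ odd},\ i\ge\Omega(\psi)} r_{\chi,i}(\bar z)\lhd_i r_{\psi,i}(\bar x)
\]
holds, where $\lhd_i$ is $<$ for $i=\Omega(\psi)$ and $\le$ otherwise. The output sentence says that $W_\varphi$ holds and that, whenever $W_\psi(\bar x)$ holds, some legal set consists of allowed moves. This requirement has shape (\ref{e:W}) if $\psi$ begins with $\exists$, and shape (\ref{e:C}) if $\psi$ comes from rule~4. In all other cases it has shape (\ref{e:U}); if $\psi$ begins with $\forall$, we use the guard of $\psi$ as $\gamma$.

Suppose that a finite structure satisfies the output sentence, and let Verifier offer only allowed moves. She is never stuck. If the largest priority seen infinitely often were an odd $i$, the value of $r_{\cdot,i}$ would eventually never increase and would decrease infinitely often. This is impossible, since it takes finitely many values.

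Conversely, take a finite model of $\varphi$. Let the $W_\psi$ describe Verifier's winning positions, and fix a positional winning strategy. For a winning position $p$, consider the finite paths from $p$ that follow the strategy and on which all positions but the last have priority at most $i$. Let $r_{\cdot,i}(p)$ be the largest number of non-final positions of priority $i$ on such a path. This number is finite, as otherwise the strategy would permit a cycle whose largest priority is $i$. Every move of the strategy is then allowed.
\end{proof}

\para{External results.}
Besides Farkas' lemma, the minimax theorem and polynomial time linear programming, we use the following two theorems.

\begin{theorem}[\cite{Gra99,BGO14}]\label{t:fmp}
Every satisfiable \GF{} sentence, possibly with equality, has a model of size at most doubly exponential in its length.
\end{theorem}

\begin{theorem}[Ramsey; see \cite{GRS90}]\label{t:ramsey}
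For all $n,c,h$ there is $N$ such that every $c$-colouring of the $n$-subsets of $[N]$ is constant on the $n$-subsets of some set of size $h$. One can obtain such an $N$ from $c+h$ by $O(n)$ exponentiations.
\end{theorem}

\section{Linear equations over ordered data}\label{s:systems}

In this section rational numbers used as data are called \emph{points}. A \emph{token} is a pair $(c,U)$, where $c$ is a colour and $U$ is a finite set of points. A \emph{vector} is a finite rational linear combination of tokens. Increasing maps are always meant to be strictly increasing. They act on vectors by moving points.

A \emph{generator} $g$ consists of a \emph{dimension} $n_g\ge0$ and an integer vector whose points lie in $[n_g]$. For $X\subseteq\Q$ with $|X|=n_g$, the \emph{instance} $g(X)$ is the image of this vector under the increasing bijection $[n_g]\to X$. We call $X$ the set of points of the instance. A \emph{system} $S$ is a finite indexed family of generators, and its dimension is the largest $n_g$. A \emph{solution} assigns nonnegative rational weights $y(g,X)$, almost all zero, such that
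\[
\sum_{g,X}y(g,X)\,g(X)=0 .
\]
A generator is \emph{usable} in $S$ if some solution gives positive weight to one of its instances. By scaling, solutions can be taken to be integral. Our goal is to compute the usable generators.

\subsection{Three tests}

\para{The balance test.}
Let $\tot(g)$ be obtained from $g$ by replacing each token $(c,U)$ with the pair $(c,|U|)$. We say that $g$ passes the \emph{balance test} in $S$ if
\[
\sum_{h\in S}x_h\tot(h)=0
\]
has a nonnegative solution with $x_g>0$. This test alone is too weak. The generator $(c,\{1\})-(c,\{2\})$ passes it, but in a nonempty sum of its instances the token with the largest point cannot cancel. The other two tests detect obstacles of this kind.

\para{Derivatives.}
For a point $a$, let $D_a$ be the linear map given by
\[
D_a(c,U)=
\begin{cases}
\big((c,k),\,U\setminus\{a\}\big)&\text{if $a$ is the $k$-th smallest point of $U$,}\\
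0&\text{if $a\notin U$.}
\end{cases}
\]
For $j\in[n_g]$, the \emph{derivative} $\partial_jg$ is the generator of dimension $n_g-1$ obtained from $D_jg$ by renumbering $[n_g]\setminus\{j\}$ in increasing order. Thus, if $a$ is the $j$-th point of $X$, then
\begin{equation}\label{e:der}
D_a\,g(X)=(\partial_jg)(X\setminus\{a\}).
\end{equation}
We regard a set $P$ of pairs $(g,j)$ as the system $(\partial_jg)_{(g,j)\in P}$.

\para{The sweeps.}
Put $R_0=\emptyset$ and
\begin{align*}
P_t&=\{(g,j): g\in S,\ j\in[n_g],\text{ and } j=n_g\text{ or }(g,j+1)\in R_t\},\\
R_{t+1}&=\{(g,j)\in P_t:\partial_jg\text{ is usable in }P_t\}.
\end{align*}
Both sequences increase, so they stabilise, at $P$ and $R$ respectively. We say that $g$ passes the \emph{right sweep} in $S$ if $(g,j)\in R$ for all $j\in[n_g]$. The \emph{left sweep} is the mirror image: the condition in $P_t$ becomes ``$j=1$ or $(g,j-1)\in R_t$''.

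\subsection{Correctness of the tests}

\begin{lemma}\label{l:sound}
Every usable generator passes all three tests.
\end{lemma}

\begin{proof}
Fix a solution $y$. The numbers $x_g=\sum_Xy(g,X)$ settle the balance test.

Suppose that some generator used by $y$ fails the right sweep. Among all triples $(g,X,j)$ with $y(g,X)>0$ and $(g,j)\notin R$, choose one for which the $j$-th point $a$ of $X$ is largest. Let $h(Y)$ be any instance of positive weight in which $a$ occurs, say as the $i$-th point. By the choice of $a$, either $i=n_h$ or $(h,i+1)\in R$. Hence $(h,i)\in P$. Applying $D_a$ to the solution and using (\ref{e:der}), we obtain a solution of $P$ that uses $\partial_jg$. So $(g,j)\in R$, a contradiction. The left sweep is symmetric.
\end{proof}

For the converse, assume in the rest of this subsection that \emph{all} generators of $S$ pass all three tests. Let $n$ be the dimension of $S$. Write $u\preceq v$ if $v-u$ is a finite, possibly empty, sum of instances. We first show that the sweeps let us bound any instance by instances located wherever we like.

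\begin{claim}\label{c:move}
Let $(g,j)\in R_{t+1}$ in the right sweep, and let $a$ be the $j$-th point of an instance $g(X)$. Let $b<a'<a$, with the first $j-1$ points of $X$ in the interval $(b,a')$. Then $g(X)\preceq v$ for a finite sum $v$ of instances $h(Y)$, each with the following property: for some $i$ with $(h,i)\in P_t$, the first $i$ points of $Y$ lie in $(b,a']$ and the others lie above $a$.
\end{claim}

\begin{proof}
Take an integral solution of $P_t$ that uses $\partial_jg$, and write it with repetitions as
\[
\sum_{l}(\partial_{i_l}h_l)(Z_l)=0,\qquad (h_1,i_1)=(g,j).
\]
Choose increasing maps $\lambda:\bigcup_lZ_l\to(b,a')$ and $\rho:\bigcup_lZ_l\to(a,\infty)$ such that $\lambda$ sends the first $j-1$ points of $Z_1$ to the points of $X$ below $a$, and $\rho$ sends the remaining points of $Z_1$ to the points of $X$ above $a$. For $z\in\{a,a'\}$ define
\[
\langle Z,i,z\rangle=\lambda(\text{the first $i-1$ points of }Z)\cup\{z\}\cup\rho(\text{the other points of }Z)
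\]
and put $v_z=\sum_lh_l(\langle Z_l,i_l,z\rangle)$.

The part of $v_z$ formed by the tokens containing $z$ is the image of $\sum_l(\partial_{i_l}h_l)(Z_l)$ under the linear map $((c,k),U)\mapsto(c,\langle U,k,z\rangle)$. Hence this part is zero. The remaining part does not depend on $z$. Therefore $v_a=v_{a'}$. The first summand of $v_a$ is $g(X)$, so we can take $v=v_{a'}$.
\end{proof}

\begin{claim}\label{c:confine}
For every instance $p$ and all points $b<c$, there is a finite sum $v$ of instances with all points in $(b,c)$ such that $p\preceq v$.
\end{claim}

\begin{proof}
Consider first instances $g(X)$ whose points all lie above $b$. If they also lie below $c$, the \emph{rank} of the instance is $0$. Otherwise, let the $j$-th point be the first one that is at least $c$, and let the rank be the least $t$ with $(g,j)\in R_t$. Such a $t$ exists because $g$ passes the right sweep. For an instance of rank $t+1$, apply Claim~\ref{c:move} with some $a'<c$. The resulting instances have their points above $b$ and have rank at most $t$. Induction on the rank settles this case.

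For an arbitrary $p$, choose $c'>b$ above all its points. The mirror argument, using the left sweep, bounds $p$ by a sum of instances with points in $(b,c')$. The first case applies to each of them.
\end{proof}

Next we turn the balance test into an exact relation between instances, at the price of negative coefficients. The formula used below is a finite version of integration against the Euler characteristic; compare \cite{HS22} and, for vector spaces over ordered data, \cite{BKM21}. Let $d_i$ be the linear map on formal combinations of equal-sized finite sets that deletes the $i$-th smallest point.

\begin{claim}\label{c:signed}
For $0\le l\le n$ there is a finite integer combination $e_l=\sum_Xe_l(X)\cdot X$ of $l$-subsets of $\Q$ such that $e_0=\emptyset$ (with coefficient $1$) and $d_ie_l=e_{l-1}$ for all $i\in[l]$.
\end{claim}

\begin{proof}
Fix increasing maps $x\mapsto x^-$ and $x\mapsto x^+$ from $\Q$ into the negative and the positive rationals. Put $U*V=U^-\cup V^+$ and $U\circ V=U^-\cup\{0\}\cup V^+$, and extend both operations bilinearly. A \emph{cut} of a finite set $X$ is one of its $|X|+1$ partitions $(U,V)$ into an initial and a final segment. Define $E_0(X)=X$ and
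\[
E_{k+1}(X)=E_k(X)*\emptyset+\emptyset*E_k(X)+\sum_{a\in X}E_k(X_{<a})\circ E_k(X_{>a})-\sum_{\text{cuts }(U,V)}E_k(U)*E_k(V).
\]
Then $E_k(X)$ is a combination of sets of size $|X|$, and $E_k(\emptyset)=\emptyset$.

We show by induction on $k$ that $d_iE_k(X)=E_k(X\setminus\{a\})$, where $a$ is the $i$-th point of $X$. Apply $d_i$ to the formula above. The term of $a$ becomes $E_k(X_{<a})*E_k(X_{>a})$. The two cuts adjacent to $a$ each become the negative of this expression. Together these three terms give the term of the cut $(X_{<a},X_{>a})$ of $X\setminus\{a\}$. All other terms become the corresponding terms for $X\setminus\{a\}$.

For nonempty $X$, the first two terms cancel the two cuts with an empty part. So $E_{k+1}(X)$ involves $E_k$ only on proper subsets of $X$. By induction, for $|X|\le k$ the combination $E_k(X)$ depends only on $|X|$. We take $e_l=E_n([l])$.
\end{proof}

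Deleting all points shows that the coefficients of each $e_l$ sum to $1$. Since all generators pass the balance test, there are integers $x_g\ge1$ with $\sum_gx_g\tot(g)=0$. In $\sum_Xe_{n_g}(X)\,g(X)$, a token $(c,U)$ of $g$ contributes $\sum_Ye_{|U|}(Y)\,(c,Y)$, which depends only on $(c,|U|)$. Consequently
\begin{equation}\label{e:signed}
\sum_{g\in S}x_g\sum_Xe_{n_g}(X)\,g(X)=0 .
\end{equation}
Ramsey's theorem now removes the negative coefficients.

\begin{lemma}\label{l:complete}
If all generators of $S$ pass all three tests, then all of them are usable.
\end{lemma}

\begin{proof}
A \emph{gap} of a finite set $X$ is one of the $|X|+1$ open intervals into which it divides $\Q$. For every generator $g$ and every gap of $[n_g]$, Claim~\ref{c:confine} gives an identity
\begin{equation}\label{e:cert}
g([n_g])+(\text{a sum of instances})=(\text{a sum of instances with all points in the gap}).
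\end{equation}
Fix one identity for each of these finitely many cases. Let $K\ge1$ bound the number of summands on the right-hand sides. Let $L\ge1$ bound the number of points occurring in any one of these identities and in (\ref{e:signed}). Put
\[
\Lambda=\sum_gx_g\sum_X|e_{n_g}(X)|,\qquad \varepsilon=\frac1{2K(\Lambda+1)} .
\]
Applying Theorem~\ref{t:ramsey} once for each dimension, choose $N\ge n$ with the following property. Whenever all instances with points in $[N]$ are given values in $[0,1]$, there is $H\subseteq[N]$ of size $(n+1)L+n$ such that, for each $g$, the values of its instances with points in $H$ lie in an interval $[c_g,c_g+\varepsilon]$ with $c_g\ge0$. Let $G$ consist of $[N]$ and $L$ further points in every gap of $[N]$.

Let $p_0$ be any instance with points in $[N]$. We show that some solution with points in $G$ uses $p_0$. Suppose not. By Farkas' lemma there is a linear functional $f$ that is nonnegative on all instances with points in $G$ and positive on $p_0$. Scale $f$ so that its maximum on the instances with points in $[N]$ is $1$, and let this maximum be attained at $p=g(X)$. Choose $H$ for the values of $f$.

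Move (\ref{e:signed}) into $H$ by an increasing map and apply $f$. Since the coefficients of each $e_l$ sum to~$1$, we get $\sum_hx_hc_h\le\varepsilon\Lambda$. Thus $f$ is at most $\varepsilon(\Lambda+1)=1/(2K)$ on every instance with points in $H$.

Some gap of $X$ contains $L$ points of $H$. Take the identity (\ref{e:cert}) for $g$ and the corresponding gap of $[n_g]$. Move it into $G$ by an increasing map that sends $[n_g]$ to $X$ and the points lying in that gap into $H$. This is possible because every gap of $X$ contains $L$ points of $G$. Applying $f$ gives $1=f(p)\le K\cdot\frac1{2K}$, a contradiction.
\end{proof}

\subsection{Complexity and size of solutions}

Write $\|S\|$ for the bit length of $S$, with dimensions in unary. Call $S$ \emph{$s$-bounded}, for $s\ge2$, if $s$ bounds the number of generators, their dimensions, and the sum of the absolute values of the coefficients of each generator.

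\begin{theorem}\label{t:systems}
Let $n\ge2$. The usable generators of a system $S$ of dimension at most $n$ can be computed in time $\|S\|^{O(n)}n^{O(n^2)}$. If $S$ is $s$-bounded, each of them is used by an integral solution whose total weight is bounded by $O(n^3)$ iterated exponentials of $s$.
\end{theorem}

\begin{proof}
Run the three tests, delete the generators that fail one of them, and repeat until nothing changes. The sweeps call the same algorithm on systems of smaller dimension. In dimension~0 they are vacuous. By Lemma~\ref{l:sound}, the deletions do not change the set of solutions. By Lemma~\ref{l:complete}, all generators that remain are usable.

The recursion has depth at most $n$. Every system that occurs has at most $m=\|S\|n^n$ generators, each of length polynomial in $\|S\|$ and $n$. One call makes at most $m+1$ rounds. A round solves at most $m$ linear programs and makes at most $2(mn+1)$ recursive calls. This gives the time bound.

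For the size bound, note that by Cramer's rule a solution supported on $I$ instances can be replaced by an integral one of total weight at most $I(Is)^I$ that still uses a prescribed instance of its support. This covers dimension~0 and also bounds the numbers $x_g$.

In positive dimension, delete the unusable generators and follow the proof of Lemma~\ref{l:complete}. The systems $P_t$ are $s^2$-bounded; let $B$ be the size bound for them. One application of Claim~\ref{c:move} produces at most $B$ instances and involves at most $2sB$ points. Claim~\ref{c:confine} nests at most $2s^2$ such applications. The combinations $e_l$ have size at most doubly exponential in the dimension. So $K$, $L$ and $\Lambda$ are bounded by a fixed number of exponentials of $B+s$. At most $n$ applications of Theorem~\ref{t:ramsey} and a final use of Cramer's rule add $O(n^2)$ exponentials. There are at most $n$ levels of recursion.
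\end{proof}

\section{Finite satisfiability of $\mu$GF+CG}\label{s:finsat}

Fix a normal form sentence $\varphi$ in which all arities and the number of variables per conjunct are at most $w\ge2$. We translate it into a system. As in the treatment of GF+TG in \cite{KR21}, the ordinary relations are handled by the finite model property of \GF{} and are then merged with the special binary relations. Here the attribute values tie the two parts together, so a single system has to choose the values for both.

\subsection{Preparing building blocks}

A \emph{tile} is a structure for the ordinary symbols and the attributes that has domain $[l]$ for some $1\le l\le w$ and satisfies all conjuncts (\ref{e:U}). A tile with $l=1$ is a \emph{singleton}. Every element of a structure satisfying (\ref{e:U}) induces a singleton. The \emph{nullary part} of a tile is its interpretation of the symbols of arity~0.

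A \emph{demand} of a tile $\tau$ is a conjunct (\ref{e:W}) together with a tuple $\bar a$ such that $\tau\models\gamma[\bar a]$. A tile $\tau'$ \emph{meets} this demand if $\tau'\models(\gamma'\wedge\theta)[\bar a',\bar b]$ for some $\bar a',\bar b$ such that $\bar a\mapsto\bar a'$ is an isomorphism between the induced substructures, including the nullary parts. A set of tiles is \emph{closed} if its members have the same nullary part, it contains the singletons induced by their elements, and each demand of a member is met by a member.

\begin{lemma}\label{l:blocks}
Let $\mathcal T$ be a finite closed set of tiles and let $\tau\in\mathcal T$. There is a finite structure $\str B_\tau$ that satisfies all conjuncts (\ref{e:U}) and (\ref{e:W}), contains $\tau$ as an induced substructure, and whose elements induce only singletons from $\mathcal T$.
\end{lemma}

\begin{proof}
Start with $\tau$. For each demand, glue a fresh copy of a member of $\mathcal T$ that meets it along the tuple concerned. Do the same for the new copies, and continue indefinitely. Tuples that lie in no copy carry no facts and have all attributes equal to $0$. Every tuple satisfying a guard lies within one copy, so the resulting structure has all the required properties except finiteness.

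Its attribute values lie in a finite set $F$ containing $0$. Replace nullary symbols by their values. For every other attribute $r$ and every $v\in F$ introduce a relation symbol $Q_{r,v}$. Read $r(\bar x)$ as the least $v$ such that $Q_{r,v}(\bar x)$ holds, and as $0$ if there is none. Comparisons and statements $r(\bar x)=v$ become Boolean combinations of atoms. All the requirements are then expressed by a \GF{} sentence, using a fresh guard for the copy of $\tau$. This sentence is satisfiable, so Theorem~\ref{t:fmp} applies.
\end{proof}

\subsection{The system $S_\varphi$}

\para{Outline.}
We describe an element of a model by a chain of states. Along the chain it acquires its neighbours under the counting symbols one at a time, and it keeps track of how many it has. Larger tiles get chains too, which only record that the tile is present. A chain can serve any number of requests for its tile. Time stamps ensure that every chain has a beginning and an end.

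\para{Tokens and generators.}
Number the conjuncts (\ref{e:C}) by $j\in[q]$, and let $\gamma_j,\bowtie_j,m_j,\kappa_j,\theta_j$ be their parts. Let $M\ge1$ bound all $m_j$. For $u,u'\in\{0,\dots,M\}^q$, let $u\oplus u'$ be the coordinatewise sum truncated at $M$. There is a \emph{request} token $[\tau]$ for every tile $\tau$. There is also a \emph{state} token $[\tau,u,t]$ for every tile $\tau$, every $u\in\{0,\dots,M\}^q$ and every time $t\in\Q$. The instances are of four kinds.
\begin{description}
\item[Start:] $[\tau,u,t]+[\tau_1]+\dots+[\tau_k]$. The list $\tau_1,\dots,\tau_k$ consists of the singletons induced by the elements of $\tau$ and, for each demand of $\tau$, one tile meeting it. If $\tau$ is a singleton, the instance also specifies a set of counting facts $C(1,1)$; then $u_j=1$ if $\kappa_j\wedge\theta_j$ holds at $(1,1)$, and $u_j=0$ otherwise. For other tiles $u=0$.
\item[Serve:] $[\tau,u,t']-[\tau,u,t]-[\tau]$, where $t<t'$.
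\item[Link:] $[\tau]+\sum_{i=1,2}\big([\pi_i,u^i\oplus v^i,t_i']-[\pi_i,u^i,t_i]\big)$, where $t_i<t_i'$. Here $\tau$ is a two-element tile whose elements induce $\pi_1$ and $\pi_2$. The instance also specifies a set of counting facts $C(1,2)$ and $C(2,1)$. The vectors $v^1,v^2\in\{0,1\}^q$ record which formulas $\kappa_j\wedge\theta_j$ then hold at $(1,2)$ and at $(2,1)$, respectively. The summands for $i=1,2$ are the two \emph{halves} of the link.
\item[Stop:] $-[\tau,u,t]$. If $\tau$ is a singleton, we require $u_j\bowtie_jm_j$ for each $j$ with $\tau\models\gamma_j[1]$.
\end{description}
Each token and each instance is described by some discrete data and finitely many rationals, namely attribute values and times. These rationals are its points. Replacing them by their ranks gives the colour of the token, or the generator of the instance. All the side conditions are invariant under increasing maps. So we have defined a finite system $S_\varphi$.

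\subsection{Correctness of the construction}

\begin{lemma}\label{l:reduction}
The sentence $\varphi$ has a finite model iff some Start generator with a singleton tile is usable in $S_\varphi$.
\end{lemma}

\begin{proof}
$\Rightarrow$ Let $\str A$ be a finite model. Take a Start for each element, with its singleton and its counting loops, and one for each non-singleton tile that embeds into $\str A$. Choose the tiles meeting their demands among those that embed into $\str A$. Take a Link for each unordered pair of distinct elements joined by a counting symbol, and assign its halves to these two elements. Assign each request to some Start with the requested tile. Follow each Start by the halves assigned to it, then by a Serve for each request assigned to it, and finally by a Stop. Give the successive states the times $0,1,2,\dots$ and the accumulated counts. The Stops are permitted because $\str A$ satisfies (\ref{e:C}). All tokens cancel.

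$\Leftarrow$ Take an integral solution, viewed as a multiset of instances, that contains a Start with a singleton tile. All tiles within one instance have the same nullary part. We may therefore discard the instances whose nullary part differs from that of this Start.

Each state token is added as often as it is subtracted. Match these occurrences bijectively. Since time increases at every Serve and at every half of a Link, the matching forms no cycles. It thus arranges all Serves and halves into chains, each leading from a Start to a Stop and having a fixed tile. Let $\mathcal T$ be the set of tiles of the chains. Every request is cancelled by a Serve, so every requested tile is in $\mathcal T$. Hence $\mathcal T$ is closed and contains the tiles of all Links. Let $V$ be the set of chains whose tile is a singleton. It is nonempty.

Let $\str B$ be a disjoint union of structures $\str B_\tau$ from Lemma~\ref{l:blocks}: one for each chain in $V$ and one for each Link, where $\tau$ is the tile of that chain or Link. They share the nullary part, and attributes of mixed tuples are $0$. Then $\str B$ satisfies (\ref{e:U}) and (\ref{e:W}). Define a surjection $h:B\to V$ as follows.
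\begin{itemize}
\item In the structure of a chain, the element of $\tau$ is sent to that chain.
\item In the structure of a Link, the two elements of $\tau$ are sent to the chains containing the respective halves. We call these two elements a \emph{link pair}.
\item Every other element is sent to some chain whose tile is the singleton it induces.
\end{itemize}
In all cases $b$ induces the tile of $h(b)$.

Let $B=\{b_1,\dots,b_N\}$ and $p=2^{N+2}$. The domain of our model is $A=V\times\mathbb Z_p$. For each $z\in\mathbb Z_p$, place a copy of $\str B$ on $A$ by the injection
\[
b_i\mapsto(h(b_i),\,z+2^i).
\]
Two different copies share at most one element. Indeed, suppose $z\ne z'$, $z+2^i=z'+2^k$ and $z+2^{i'}=z'+2^{k'}$ in $\mathbb Z_p$. Then $2^i+2^{k'}=2^k+2^{i'}$ holds in the integers, and $i\ne k$, so $i=i'$. The copies agree on singletons and on the nullary part, so they do not conflict.

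Give $(v,z)$ the counting loops specified by the Start of $v$. Give every copy of a link pair the counting facts specified by its Link. Add no further facts, and set the remaining attribute values to $0$. This defines $\str A$.

The copies cover $A$ and are induced substructures for the ordinary symbols and the attributes. Every tuple satisfying a guard $\gamma$ lies in one of them. Hence $\str A$ satisfies (\ref{e:U}) and (\ref{e:W}).

It remains to check (\ref{e:C}) at an element $a=(v,z)$. For each $b\in h^{-1}(v)$, there is exactly one copy in which $a$ is the image of $b$, and different elements $b$ give different copies. Thus each half on the chain $v$ supplies one neighbour of $a$ other than $a$. These neighbours are distinct, because the copies concerned have only $a$ in common. No other element is joined to $a$ by a counting symbol. So the vector $u$ at the Stop of $v$ lists, truncated at $M$, the numbers of elements $a'$ with $\str A\models(\kappa_j\wedge\theta_j)[a,a']$. The condition on Stops gives (\ref{e:C}).
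\end{proof}

\subsection{Complexity}

\begin{theorem}\label{t:main}
The finite satisfiability problem for \LL{} is \TwoExpTime-complete. For every fixed $w\ge2$, it is \ExpTime-complete for sentences of width at most $w$.
\end{theorem}

\begin{proof}
The lower bounds hold already for \GF{} and for its two-variable fragment, respectively, and both have the finite model property \cite{Gra99}.

For the upper bounds, compute a normal form sentence $\varphi$ by Lemma~\ref{l:nf}, and put $k=|\varphi|\,w^w$. A tile is described by $O(k)$ bits and $O(k)$ rationals, and it has at most $k$ demands. A vector $u$ takes $O(|\varphi|^2)$ bits. Hence every instance is described by $k^{O(1)}$ bits and rationals. So $S_\varphi$ has dimension $k^{O(1)}$ and can be written down in time $2^{k^{O(1)}}$. By Theorem~\ref{t:systems} its usable generators can be computed in time $2^{k^{O(1)}}$, and Lemma~\ref{l:reduction} gives the answer. Finally, $k$ is at most exponential in the length of the input, and polynomial when $w$ is fixed.
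\end{proof}

The theorem remains true, with the same proof, if comparisons of attributes are admitted as literals of \LL. It therefore also covers $\mu\mathcal{ALCQI}$ with order comparisons between rational attributes of neighbouring objects, in the style of \cite{Lut02}.

\subsection{Related logics}

Let \muGC{} be the two-variable logic over symbols of arity at most two that is defined like \LL, except that binary symbols are not divided into two kinds. Each of them may occur anywhere, and its atoms may guard counting quantifiers.

\begin{corollary}\label{c:modal}
Finite satisfiability is \ExpTime-complete for the full graded $\mu$-calculus, for $\mu\mathcal{ALCQI}$ concepts with respect to TBoxes, and for \muGC.
\end{corollary}

\begin{proof}
Hardness is inherited from the ordinary $\mu$-calculus, which has the finite model property. The first two logics translate directly into \LL{} of width~2.

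Given a \muGC{} sentence, let each quantifier bind one variable and treat all its symbols as ordinary. Take a fresh counting symbol $C$. Replace each guard containing both variables by $C(x,y)\vee C(y,x)$, moving the old guard into the quantified formula. Add the conjunct $\forall x\exists y(C(x,y)\wedge x=y)$. A model of the old sentence satisfies the new one when $C$ is the full relation.

Conversely, take a model of the new sentence and delete all facts joining two elements that $C$ does not join in either direction. The model checking game never visits such a pair, so the new sentence remains true. Now every old guard implies the new one, so the old sentence holds.
\end{proof}

The next consequence is an analogue of Rabin's theorem for periodic colourings. A colouring of a free group is \emph{periodic} if it is invariant under left multiplication by some subgroup of finite index. The existence of periodic colourings satisfying \emph{local} constraints was studied in \cite{Pia08}.

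\begin{corollary}
Given a monadic second-order sentence about finitely coloured Cayley trees of a finitely generated free group, it is decidable whether some periodic colouring satisfies it.
\end{corollary}

\begin{proof}
View the group as the tree of reduced words. The sentence translates into a parity tree automaton, and the automaton into a $\mu$-calculus formula \cite{Rab69,EJ91}. Letting the automaton remember the last letter, we obtain a formula with modalities for the generators and their inverses, to be evaluated at the identity. Periodic colourings are exactly the liftings of coloured finite pointed sets on which the generators act as permutations. The formula is invariant under such liftings. Counting quantifiers can say that the generators act as permutations, so Theorem~\ref{t:main} applies.
\end{proof}

\section{Size of models}\label{s:size}

For fixed width, Theorem~\ref{t:systems} gives a solution of $S_\varphi$ whose size is a tower of polynomial height. The model built from it in Lemma~\ref{l:reduction} is only elementarily larger. We now show that such a tower cannot be avoided.

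\para{Balanced tuples.}
Let $X=(X_1<\dots<X_n)$ be a random tuple of integers, and let $X_{-i}$ be $X$ without its $i$-th entry. Call $X$ \emph{$\varepsilon$-balanced} if the distributions of any two of the tuples $X_{-i}$ are within total variation distance $\varepsilon$.

We claim no novelty for the next two facts. The first is the convex Ramsey property of linear orders, cf.~\cite{Moo13}. The second uses the stepping-up idea of Erd\H os and Hajnal (see \cite{GRS90}). As we recall, tower bounds for such random sequences have been obtained before, in answer to a question of S.~Hart.

\begin{claim}\label{c:exists}
For all $n\ge2$ and $\varepsilon>0$ there is an $\varepsilon$-balanced $n$-tuple with finite support and rational probabilities.
\end{claim}

\begin{proof}
Over all distributions on increasing $n$-tuples from $[N]$, minimise the sum over $i$ of the distances between $X_{-i}$ and $X_{-n}$. This is a linear program, so it has a rational optimal solution. By the minimax theorem its value is
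\[
\max_{f_1,\dots,f_n}\ \min_{X}\ \sum_i\big(f_i(X_{-i})-f_i(X_{-n})\big),
\]
where the $f_i$ range over $[0,1]$-valued functions on increasing $(n-1)$-tuples. For large $N$, Theorem~\ref{t:ramsey} gives a tuple $X$ on whose subtuples each $f_i$ varies by at most $\varepsilon/(2n)$. So the value is at most $\varepsilon/2$.
\end{proof}

\begin{claim}\label{c:step}
Let $n\ge4$ and $\varepsilon\le1/(9n)$. If there is an $\varepsilon$-balanced $n$-tuple with entries in $\{0,\dots,2^N-1\}$, then there is a $10n\varepsilon$-balanced $(n-1)$-tuple with entries in $\{0,\dots,N-1\}$.
\end{claim}

\begin{proof}
Let $\delta(x,y)$ be the highest bit position at which $x$ and $y$ differ. For $x<y<z$, the numbers $\delta(x,y)$ and $\delta(y,z)$ are distinct and $\delta(x,z)$ is their maximum. Call the triple \emph{rising} if $\delta(x,y)<\delta(y,z)$. Put $Y_i=\delta(X_i,X_{i+1})$ for $i<n$.

Fix $i\le n-3$. For $j=0,\dots,3$, let $F_j$ be the event that $X_i,\dots,X_{i+3}$ with $X_{i+j}$ omitted is rising. The probabilities of these events differ by at most $\varepsilon$, since each triple occupies places $i,i+1,i+2$ of $X_{-(i+j)}$. We have
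\begin{align*}
F_3&=\{Y_i<Y_{i+1}\},& F_2&=\{Y_i<\max(Y_{i+1},Y_{i+2})\},\\
F_1&=\{\max(Y_i,Y_{i+1})<Y_{i+2}\},& F_0&=\{Y_{i+1}<Y_{i+2}\},
\end{align*}
so $F_3\subseteq F_2\supseteq F_1\subseteq F_0$. Hence the symmetric difference of $F_3$ and $F_0$ has probability at most $3\varepsilon$. It follows that $Y$ is strictly monotone with probability at least $1-3n\varepsilon\ge2/3$. Complementing all bits and reversing $X$ reverses $Y$ and preserves balance. We may thus assume that the event $F$ that $Y$ is increasing has probability at least $1/3$.

Let $\mathcal Z$ be a set of increasing $(n-2)$-tuples and let $i<n$. On $F$, the sequence of $\delta$-values of $X_{-(i+1)}$ is $Y_{-i}$. If $Y$ is decreasing, this sequence is decreasing and lies outside $\mathcal Z$. So the probability that it lies in $\mathcal Z$ exceeds $\Pr(F\text{ and }Y_{-i}\in\mathcal Z)$ by an amount between $0$ and $3n\varepsilon$. Therefore the latter probabilities differ, for different $i$, by at most $(3n+1)\varepsilon$. Conditioned on $F$, the tuple $Y$ is $3(3n+1)\varepsilon$-balanced, and $3(3n+1)\le10n$.
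\end{proof}

\para{The sentences.}
Let $n\ge4$ and $M=2\cdot10^n\,n!$. We use counting symbols $C_1,\dots,C_{n-1}$ and $C$. With a structure $\str A$ associate a directed graph on $A\times[n]$ as follows.
\begin{itemize}
\item There is a \emph{strict} arc from $(a,j)$ to $(a,j+1)$ for each $j<n$.
\item If $C_i(a,b)$ holds and $j<n$, there are \emph{weak} arcs in both directions between $(a,j')$ and $(b,j)$, where $j'=j$ for $j<i$ and $j'=j+1$ otherwise.
\end{itemize}
The sentence $\varphi_n$ says that for every element $x$:
\begin{enumerate}
\item[(a)] $x$ has at most one predecessor under each counting symbol;
\item[(b)] $x$ has a $C_i$-successor for every $i$, or it has at least $M$ $C$-successors;
\item[(c)] no path from $(x,1)$ contains infinitely many strict arcs.
\end{enumerate}
Condition (c) is expressed by a least fixpoint with unary variables $Z_1,\dots,Z_n$, whose bodies are the components of a greatest fixpoint with variables $Z'_1,\dots,Z'_n$. The body of $Z'_j(x)$ requires $Z_{j+1}(x)$ if $j<n$, and $Z'_l(y)$ for every weak arc from $(x,j)$ to $(y,l)$. So $\varphi_n$ has length polynomial in $n$. It states that a formula of the full graded $\mu$-calculus, written with simultaneous fixpoints, holds everywhere.

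In a finite structure, (c) says that no cycle contains a strict arc. Equivalently, one can assign increasing $n$-tuples $X(a)$ to the elements so that
\begin{equation}\label{e:match}
C_i(a,b)\quad\text{implies}\quad X(a)_{-i}=X(b)_{-n}.
\end{equation}
By sorting the strongly connected components topologically, the entries can be taken from $\{0,\dots,n|A|-1\}$.

\begin{theorem}\label{t:size}
For fixed width, every finitely satisfiable \LL{} sentence $\varphi$ has a model of size at most $\tow(|\varphi|^{O(1)})$. The sentences $\varphi_n$ are finitely satisfiable, and every finite model of $\varphi_n$ has more than $\tow(n-2)/n$ elements.
\end{theorem}

\begin{proof}
The upper bound was noted at the beginning of this section.

By Claim~\ref{c:exists} there is a finite set $A$ with tuples $X(a)$ such that $X(a)$ is $1/(nM)$-balanced for uniformly random $a$. Let $C_i$ be a largest partial injection satisfying (\ref{e:match}). It is undefined on at most $|A|/(nM)$ elements. So at most $|A|/M$ elements lack some $C_i$-successor, and we can give them disjoint sets of $M$ $C$-successors. This is a model of $\varphi_n$.

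Now let $\str A$ be any finite model. By (a) and (b), at most $|A|/M$ elements lack some $C_i$-successor, and distinct elements have distinct $C_i$-successors. By (\ref{e:match}), for uniformly random $a$ the distribution of $X(a)_{-i}$ is within $1/M$ of that of $X(a)_{-n}$. Thus $X(a)$ is $1/(10^n\,n!)$-balanced. Suppose that $n|A|\le\tow(n-2)$. Claim~\ref{c:step} turns a $1/(10^l\,l!)$-balanced $l$-tuple into a $1/(10^{l-1}(l-1)!)$-balanced $(l-1)$-tuple. Applying it for $l=n,\dots,4$ gives an increasing triple with entries in $\{0,1\}$, which is impossible.
\end{proof}

Eliminating simultaneous fixpoints and writing $M$ in unary enlarges $\varphi_n$ only elementarily. So minimal models have no elementary size bound under these conventions either.

\section{Conclusion}

Fixpoints and counting guards can be added together to the guarded fragment without raising the complexity of finite satisfiability. In particular, finite satisfiability of the full graded $\mu$-calculus is \ExpTime-complete, like its unrestricted satisfiability. In contrast with the logics of \cite{KR21}, this holds without any elementary bound on the size of models.

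The obvious extensions of the logic already have undecidable satisfiability problems. This is so for constants \cite{BP04}, for counted relations outside guards in the presence of three variables \cite{Gra99}, and for the unguarded two-variable quantification of TGF together with fixpoints \cite{GOR99}. Our lower bound on model size uses one alternation of fixpoints. We leave open whether alternation-free sentences can also force models of non-elementary size.

\begin{thebibliography}{99}\small

\bibitem{ABN98} H.~Andr\'eka, I.~N\'emeti, J.~van Benthem. Modal languages and bounded fragments of predicate logic. \emph{J. Philos. Logic} 27, 1998.

\bibitem{BB12} V.~B\'ar\'any, M.~Boja\'nczyk. Finite satisfiability for guarded fixpoint logic. \emph{Inf. Process. Lett.} 112, 2012.

\bibitem{BGO14} V.~B\'ar\'any, G.~Gottlob, M.~Otto. Querying the guarded fragment. \emph{Log. Methods Comput. Sci.} 10(2), 2014.

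\bibitem{Boj02} M.~Boja\'nczyk. Two-way alternating automata and finite models. \emph{ICALP}, 2002.

\bibitem{BKM21} M.~Boja\'nczyk, B.~Klin, J.~Moerman. Orbit-finite-dimensional vector spaces and weighted register automata. \emph{LICS}, 2021.

\bibitem{BLMV08} P.~Bonatti, C.~Lutz, A.~Murano, M.~Vardi. The complexity of enriched $\mu$-calculi. \emph{Log. Methods Comput. Sci.} 4(3), 2008.

\bibitem{BP04} P.~Bonatti, A.~Peron. On the undecidability of logics with converse, nominals, recursion and counting. \emph{Artif. Intell.} 158, 2004.

\bibitem{CGL99} D.~Calvanese, G.~De Giacomo, M.~Lenzerini. Reasoning in expressive description logics with fixpoints based on automata on infinite trees. \emph{IJCAI}, 1999.

\bibitem{EJ91} E.~A.~Emerson, C.~Jutla. Tree automata, mu-calculus and determinacy. \emph{FOCS}, 1991.

\bibitem{Fiu26} O.~Fiuk. Random models and the guarded fragment. arXiv:2601.05247, 2026.

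\bibitem{FH15} E.~Fraca, S.~Haddad. Complexity analysis of continuous Petri nets. \emph{Fundam. Inform.} 137, 2015.

\bibitem{GHL23} A.~Ghosh, P.~Hofman, S.~Lasota. Orbit-finite linear programming. \emph{LICS}, 2023.

\bibitem{Gra99} E.~Gr\"adel. On the restraining power of guards. \emph{J. Symb. Logic} 64, 1999.

\bibitem{Gra07} E.~Gr\"adel. Finite model theory and descriptive complexity. In \emph{Finite Model Theory and Its Applications}. Springer, 2007.

\bibitem{GOR99} E.~Gr\"adel, M.~Otto, E.~Rosen. Undecidability results on two-variable logics. \emph{Arch. Math. Logic} 38, 1999.

\bibitem{GW99} E.~Gr\"adel, I.~Walukiewicz. Guarded fixed point logic. \emph{LICS}, 1999.

\bibitem{GRS90} R.~Graham, B.~Rothschild, J.~Spencer. \emph{Ramsey Theory}. Second edition, Wiley, 1990.

\bibitem{HS22} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. Preprint, 2022.

\bibitem{HL18} P.~Hofman, S.~Lasota. Linear equations with ordered data. \emph{CONCUR}, 2018.

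\bibitem{Jur00} M.~Jurdzi\'nski. Small progress measures for solving parity games. \emph{STACS}, 2000.

\bibitem{Kaz06} Y.~Kazakov. \emph{Saturation-Based Decision Procedures for Extensions of the Guarded Fragment}. PhD thesis, Universit\"at des Saarlandes, 2006.

\bibitem{KR21} E.~Kiero\'nski, S.~Rudolph. Finite model theory of the triguarded fragment and related logics. \emph{LICS}, 2021. arXiv:2101.08377.

\bibitem{Lut02} C.~Lutz. Adding numbers to the $\mathcal{SHIQ}$ description logic: first results. \emph{KR}, 2002.

\bibitem{LST05} C.~Lutz, U.~Sattler, L.~Tendera. The complexity of finite model reasoning in description logics. \emph{Inf. Comput.} 199, 2005.

\bibitem{Moo13} J.~T.~Moore. Amenability and Ramsey theory. \emph{Fund. Math.} 220, 2013.

\bibitem{Pia08} S.~Piantadosi. Symbolic dynamics on free groups. \emph{Discrete Contin. Dyn. Syst.} 20, 2008.

\bibitem{PH07} I.~Pratt-Hartmann. Complexity of the guarded two-variable fragment with counting quantifiers. \emph{J. Log. Comput.} 17, 2007.

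\bibitem{Rab69} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. Amer. Math. Soc.} 141, 1969.

\end{thebibliography}

\end{document}
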